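\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Zhu}{\operatorname{Zhu}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\one}{\mathbf 1}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title[The $C_2$-Algebra of a Finite Orbifold]{Dimension and Nilpotency Index of the $C_2$-Algebra of a Finite Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of CFT type. We prove that $V^G/C_2(V^G)$ has dimension of exact order $|G|^2$, uniformly over all finite groups $G\le\Aut(V)$. We also determine the exact order of its top weight and of the nilpotency index of $[\omega]$. For the icosahedral orbifold $V_{L_2}^{A_5}$ these three numbers are $57$, $74$ and $38$.
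\end{abstract}

\maketitle

\section{Introduction}

Many finiteness properties of a vertex operator algebra $U$ are measured by Zhu's Poisson algebra $R(U)=U/C_2(U)$. Its dimension bounds that of the associative Zhu algebra $\Zhu(U)$, and hence the size of the set $\Irr(U)$ of isomorphism classes of irreducible modules. When $R(U)$ is finite-dimensional, we also consider
\[
\tp(U)=\max\{m\mid R(U)_m\ne0\},\qquad
\nil(U)=\min\{k\mid[\omega]^k=0\}.
\]
This paper studies these numbers for the fixed-point algebra $U=V^G$ of a finite group.

Their finiteness is now known. Let $V$ be simple, $C_2$-cofinite and of CFT type. Miyamoto proved that $V^G$ is $C_2$-cofinite for solvable $G$ \cite{Miyamoto}. Xu treated the icosahedral group acting on the $A_1$ lattice algebra $V_{L_2}$, and obtained \cite[Theorem~1.1]{Xu}
\begin{equation}\label{eq:Xu}
\dim R(V_{L_2}^{A_5})\le58,\qquad \nil(V_{L_2}^{A_5})\le38.
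\end{equation}
Riesen then proved $C_2$-cofiniteness for every finite group \cite{Riesen}, and Dong, Ren and Wang gave a shorter proof \cite{DRW}. By McRae's theorem \cite{McRae}, strong rationality descends to $V^G$ as well. These general proofs treat one group at a time, and we know of no earlier estimate for $\dim R(V^G)$ as $G$ varies in this generality.

Lattice algebras suggest what to expect. If $(\gamma,\gamma)=2k$, then $R(V_{\Z\gamma})$ has dimension $2k+3$ and top weight $2k$; see \cite{GG}. So the orbifold of $V_{L_2}^{\otimes r}$ by $(\Z/n\Z)^r$ has a $C_2$-algebra of dimension $(2n^2+3)^r$ and top weight $2rn^2$. The dimension follows the order of the group, while the top weight reflects how close its elements come to the identity. To express this in general, let $\rho(g)$ be the largest value of $|\zeta-1|$ over the eigenvalues $\zeta$ of $g$ on $R(V)$, and put
\[
\delta(G)=\min_{1\ne g\in G}\rho(g),\qquad \delta(\{1\})=1.
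\]
We show that this example is typical: both estimates in \eqref{eq:Xu} have two-sided analogues for all $V$ and $G$. Neither rationality nor self-duality is assumed.

The upper bounds are proved in three stages. First, by Jordan's theorem, a subgroup $A$ of bounded index in $G$ lies in a torus. We show that an $N$-point function attached to $R(V^G)$ has degree $O(N)$ when an $A$-invariant cluster of points is translated. This stage uses the partial translations, auxiliary fields and support argument of Riesen \cite{Riesen}; what we add is the linear dependence on $N$. Second, the lowest weight of a torus eigenspace is, up to a bounded error, a uniformly convex function of the character. This lets us study each eigenspace through boundedly many fields acting on a nearby extremal vector. Third, a reduced basis of the lattice of characters trivial on $A$ confines the resulting polynomials to a space of dimension $O(|G|^2)$, and only boundedly many eigenspaces contribute. The lower bounds come from twisted modules and from a limit of matrix coefficients of extremal vectors.

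\begin{thm}\label{thm:main}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of CFT type. There is a constant $C>0$, depending only on $V$, such that every finite subgroup $G\le\Aut(V)$ satisfies
\begin{gather}
C^{-1}|G|^2\le\dim R(V^G)\le C|G|^2,\label{eq:main-dim}\\
C^{-1}\delta(G)^{-2}\le\nil(V^G)\le1+\tfrac12\tp(V^G)\le C\,\delta(G)^{-2}.\label{eq:main-nil}
\end{gather}
\end{thm}

\begin{cor}\label{cor:Zhu}
The bounds \eqref{eq:main-dim} also hold for $\dim\Zhu(V^G)$ and for $|\Irr(V^G)|$.
\end{cor}

In the icosahedral case we replace \eqref{eq:Xu} by exact values.

\begin{thm}\label{thm:ico}
Let $U=V_{L_2}^{A_5}$, let $a=[\omega]$, and let $x$ be the class of a nonzero primary vector of weight $36$. Then
\[
1,a,\ldots,a^{37},\qquad x,ax,\ldots,a^{18}x
\]
is a basis of $R(U)$. Thus $\dim R(U)=57$, $\tp(U)=74$ and $\nil(U)=38$.
\end{thm}

Theorem~\ref{thm:ico} uses the computer-assisted calculation of \cite{Xu}. Theorem~\ref{thm:main} is independent of it.

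Section~\ref{sec:prelim} contains the reduction to tori and our conventions on correlation functions. Sections~\ref{sec:growth}--\ref{sec:upper} carry out the three stages above. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:ico} treats the icosahedral orbifold.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zhu's Poisson algebra}

We work over $\C$ and write $Y(u,z)=\sum_nu_nz^{-n-1}$. The space $C_2(U)$ is spanned by the vectors $u_{-2}v$ and contains $u_{-k}v$ for all $k\ge2$. The product of $R(U)$ is $[u][v]=[u_{-1}v]$. By \cite{Zhu} and \cite{DLM2},
\begin{equation}\label{eq:chain}
|\Irr(U)|\le\dim\Zhu(U)\le\dim R(U).
\end{equation}

Until Section~\ref{sec:ico}, $V$ is as in Theorem~\ref{thm:main}. Any graded complement of $C_2(V)$ generates $V$ \cite{GN}. Hence finite groups and tori of automorphisms act faithfully on $R(V)$. Moreover, $\Aut(V)$ is a closed subgroup of $GL(V_{\le\tp(V)})$ and acts rationally on each $V_m$ \cite{DG}.

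Since $V$ is simple, $V=\Span\{b_nu\mid b\in V,\ n\in\Z\}$ for each $u\ne0$ \cite[Proposition~4.5.6]{LL}. So for homogeneous $u\neq0$ there is a homogeneous $b$ with
\[
b_{\wt b+\wt u-1}u=\one.
\]
We call $b$ a \emph{partner} of $u$.

\subsection{Finite subgroups and tori}

We use the following form of Jordan's theorem.

\begin{lem}\label{lem:Jordan}
There is a finite list of closed subgroups $K\le\Aut(V)$, each with identity component a torus $T$, such that every finite subgroup of $\Aut(V)$ is conjugate to a group $G$ with $TG=K$ for some $K$ on the list.
\end{lem}

\begin{proof}
Linear spans are taken in $\operatorname{End}(V_{\le\tp(V)})$. By Jordan's theorem, $G$ has an abelian normal subgroup $A_0$ of bounded index. The closed subgroup $D=\Aut(V)\cap\Span A_0$ is diagonalizable, contains $A_0$, and is normalized by $G$. It is a linear section of a fixed variety, so B\'ezout's theorem bounds its number of components. Let $T$ be its identity component. Then $TG/T$ has bounded order.

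After conjugation, $T$ lies in a fixed maximal torus $T_{\max}$. Since $T\subseteq T_{\max}\cap\Span T\subseteq D$, the torus $T$ is determined by $\Span T$. This span is one of the finitely many unital subalgebras of the commutative semisimple algebra $\Span T_{\max}$, so finitely many $T$ occur. For each of them, the subgroups of bounded order in the algebraic group $N_{\Aut(V)}(T)/T$ form finitely many conjugacy classes, by the local rigidity of homomorphisms from finite groups \cite{Weil}.
\end{proof}

The quantities in Theorem~\ref{thm:main} are invariant under conjugation. We therefore fix $K$ and $T$, and consider only finite groups $G$ with $TG=K$. Put
\[
A=G\cap T,\qquad H=K/T\cong G/A,\qquad n=|H|.
\]
\emph{The letters $c$ and $C$ denote positive constants which depend only on $V$ and $K$ and may change from line to line.} In particular they never depend on $G$.

Identify the character group of $T$ with $\Z^r\subset\R^r$, with its standard inner product; $r=0$ is allowed. Write $V=\bigoplus_{\alpha\in\Z^r}V(\alpha)$. Vectors in $V(\alpha)$ have \emph{charge} $\alpha$, and those in $V(0)=V^T$ are \emph{neutral}. A vector is \emph{bihomogeneous} if it has both a weight and a charge. A partner of such a vector can be chosen with the opposite charge.

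Let $\Phi$ be the set of charges of $R(V)$, and put $\Psi=\Phi\cup(-\Phi)$. By faithfulness, $\Phi$ generates $\Z^r$, so each $\nu\in\Z^r$ is a sum of at most $C|\nu|$ elements of $\Psi$. We fix the following data:
\begin{itemize}
\item a bihomogeneous basis $\mathcal B$ of $V_{\le\tp(V)}\cap\bigoplus_{\alpha\in\Phi}V(\alpha)$;
\item for each $\gamma\in\Psi$, a nonzero homogeneous $u^\gamma\in V(\gamma)$ and a partner;
\item for each $1\ne g\in H$, a homogeneous $p_g\in V^T$ with $q_g:=p_g-gp_g\ne0$, and a partner of $q_g$.
\end{itemize}
The last choice is possible because $H$ acts faithfully on $V^T$. Indeed, every irreducible representation of a maximal compact subgroup of $K$ occurs in $V$ \cite{DLM1}.

\subsection{The lattice of invariant charges}

The characters trivial on $A$ form a lattice $\Lambda\subseteq\Z^r$ of index $|A|$. By Hermite's inequality it has a basis $\beta_1,\ldots,\beta_r$ whose lengths $\ell_i=|\beta_i|$ satisfy
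\begin{equation}\label{eq:Hermite}
1=:\ell_0\le\ell_1\le\cdots\le\ell_r,\qquad \ell_1\cdots\ell_r\le C|A|.
\end{equation}
By Hadamard's inequality, $\beta_i$ has distance at least $c\ell_i$ from the span of the other basis vectors. If $\beta_i^*$ is the dual basis, it follows that
\begin{equation}\label{eq:reduced}
|\beta_i^*|\le C/\ell_i,\qquad
\Bigl|\sum_in_i\beta_i\Bigr|\ge c\max_i|n_i|\ell_i.
\end{equation}

\begin{lem}\label{lem:delta}
We have $c/\ell_r\le\delta(G)\le C/\ell_r$.
\end{lem}

\begin{proof}
The elements of $A$ are the maps $g_y$ acting on $V(\alpha)$ by $e^{2\pi i\langle y,\alpha\rangle}$, with $y$ in the dual lattice $\Lambda^*\supseteq\Z^r$. Since $\Phi$ generates $\Z^r$, the number $\rho(g_y)$ lies between two constant multiples of $\operatorname{dist}(y,\Z^r)$. For large $\ell_r$, the upper bound follows by taking $y=\beta_r^*$. For bounded $\ell_r$ it follows from $\delta(G)\le2$.

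A nonzero vector of $\Lambda^*$ pairs to a nonzero integer with some $\beta_i$, so its length is at least $1/\ell_r$. Thus $\rho\ge c/\ell_r$ on $A\setminus\{1\}$. Now let $1\ne g\in G$, so that $g^n\in A$. If $g^n\ne1$, then $\rho(g)\ge\rho(g^n)/n$. If $g^n=1$, then some eigenvalue of $g$ is a nontrivial $n$-th root of unity, and $\rho(g)\ge c$.
\end{proof}

\subsection{Correlation functions}

Let $\psi$ belong to the graded dual $V'$, let $w$ be homogeneous, and let $a_1,\ldots,a_N$ have weights $h_1,\ldots,h_N$. The series
\[
F=\psi\bigl(Y(a_1,z_1)\cdots Y(a_N,z_N)w\bigr)
\]
is the expansion of a rational function, which is unchanged when the pairs $(a_i,z_i)$ are permuted \cite[Section~3]{FHL}. Its poles lie on $z_i=0$ and $z_i=z_j$. In its expansion in $z_i$ about $z_j$, the coefficient of $(z_i-z_j)^{-k-1}$ is the correlation function with $a_i,a_j$ replaced by $(a_i)_ka_j$. We extend $F$ linearly to $V_{h_1}\otimes\cdots\otimes V_{h_N}$.

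Call integers $e_i$ \emph{admissible} if $z^{e_i}Y(a_i,z)w\in V[[z]]$. For example, $e_i=h_i+\wt w$ is always admissible. For admissible exponents,
\begin{equation}\label{eq:Pi}
P=\Pi F,\qquad \Pi=\prod_{i<j}(z_i-z_j)^{h_i+h_j}\prod_iz_i^{e_i},
\end{equation}
defines a polynomial $P$.

For $v\in\C^N$ and a rational function $f$, let $\deg_vf$ be the degree of $f(z+sv)$ as a rational function of $s$ over $\C(z)$. This degree is additive on products. For a polynomial $P\ne0$ and $k\geq0$, we have $\deg_vP\le k$ exactly when $\partial_v^{k+1}P=0$. Consequently
\begin{equation}\label{eq:subadd}
\deg_vP\le\sum_j\deg_{v_j}P\qquad\text{if }v\in\Span\{v_j\}.
\end{equation}
For a set $S$ of positions with indicator vector $1_S$, we write $\deg_S$ and $\partial_S$ in place of $\deg_{1_S}$ and $\partial_{1_S}$.

\begin{lem}[Adjoining pairs]\label{lem:adjoin}
Enlarge the list $a_1,\ldots,a_N$ by nonzero homogeneous vectors, each accompanied by a partner. Keep the old exponents, choose admissible new ones, and let $\widetilde P$ be the new polynomial. If $P\ne0$, then $\widetilde P\ne0$ and $\deg_vP\le\deg_v\widetilde P$ for each $v\in\C^N$, extended by zero.
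\end{lem}

\begin{proof}
It suffices to adjoin one vector at $x$ and its partner at $y$. The definition of a partner gives
$\widetilde P|_{y=x}=\pm P\,x^e\prod_i(z_i-x)^{k_i}$
with $k_i\ge0$. Restriction to $y=x$ does not increase $\deg_v$.
\end{proof}

\section{Linear growth of invariant clusters}\label{sec:growth}

Let $\Omega\subseteq V'$ be the space of $G$-invariant functionals vanishing on $C_2(V^G)$. It is the graded dual of $R(V^G)$. Averaging $v$ over $G$ gives
\begin{equation}\label{eq:relative}
\phi(u_{-k}v)=0\qquad(\phi\in\Omega,\ u\in V^G,\ v\in V,\ k\ge2).
\end{equation}
In this section, correlation functions are formed with some $\phi\in\Omega$ and a vector $w$ of lowest weight in some $V(\mu)$. The exponent $e_i=h_i$ is then admissible whenever $a_i$ is neutral. All constants are independent of $\phi$, $\mu$ and $w$.

We say that a tensor is \emph{invariant on $S$} if it is fixed by the diagonal action of $G$ on the factors in $S$. The next lemma is Riesen's partial-translation lemma \cite{Riesen}, with $w$ in place of the vacuum.

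\begin{lem}\label{lem:bounded}
If a tensor is invariant on $S\ne\varnothing$, then $\deg_SF\le0$.
\end{lem}

\begin{proof}
For a pure tensor, locality and associativity show that the expansion of $F(z+s1_S)$ at $s=\infty$ is $\phi(Y(u,s)v)$, where
\[
u=\prod_{i\in S}Y(a_i,z_i)\one,\qquad v=\prod_{i\notin S}Y(a_i,z_i)w.
\]
Averaging the factors in $S$ over $G$ puts every coefficient of $u$ in $V^G$. By \eqref{eq:relative}, no positive power of $s$ remains.
\end{proof}

We need two identities for vectors $v_g$ and $v$ in $H$-modules:
\begin{gather}
\sum_{g'\in H}\ \bigotimes_{g\in H}(g'g^{-1}v_g-v_g)=0,\label{eq:Benson}\\
\sum_{g'\in H}g'v\otimes\bigotimes_{g\ne1}(g'p_g-gp_g)=v\otimes\bigotimes_{g\ne1}q_g.\label{eq:Lagrange}
\end{gather}
Both hold because the factor with $g=g'$ vanishes. The first is Benson's identity (see \cite{Fogarty}), and the second is used in \cite{Riesen}. Expanding \eqref{eq:Benson} writes any product of $n$ factors as a sum of tensors invariant on nonempty sets. Expanding \eqref{eq:Lagrange} writes its right side as a sum of tensors invariant on sets containing the position of $v$.

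\begin{lem}[One neutral field]\label{lem:neutral}
For each $d$ there is a constant $C_d$ such that $\deg_{\{1\}}F\le C_dN$ whenever $a_1$ is neutral and all $h_i\le d$.
\end{lem}

\begin{proof}
Assume $F\ne0$. Adjoin $2n-1$ copies of each $q_g$, with partners. Let $J$ consist of position $1$ and the positions of the copies. Use the exponents $h_i$ on $J$ and $h_i+\wt w$ elsewhere. Then there is an integer $k\le C_dN$ with $\deg_S\widetilde\Pi\le k$ for all $S\subseteq J$.

\noindent\textbf{Step 1: Riesen's support argument.}
Let $0\ne\xi\in\C^J$, and write $\xi_S=\sum_{i\in S}\xi_i$. We claim that the enlarged tensor is a sum of tensors, each invariant on some $S\subseteq J$ with $\xi_S\ne0$.

If $\xi$ has at least $2n-1$ nonzero coordinates, then $n$ of them lie strictly on one side of a real line through $0$. Apply \eqref{eq:Benson} at those positions. Otherwise, choose $i$ with $\xi_i\ne0$ and, for each $g$, a copy of $q_g$ at which $\xi$ vanishes. Apply \eqref{eq:Lagrange} to these copies, with $v$ the entry at $i$. This proves the claim. In both cases the weights are unchanged and the entries on $J$ stay neutral, so our exponents remain admissible.

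\noindent\textbf{Step 2: dependence on $k$.}
By Step~1 and Lemma~\ref{lem:bounded},
\[
f_\xi^{k+1}\widetilde P=0,\qquad f_\xi=\prod_{S\subseteq J,\ \xi_S\ne0}\partial_S.
\]
There are finitely many distinct forms $f_\xi$, say $m$, and they have no common zero other than the origin. By the Nullstellensatz, some power $\partial_1^{\,e}$ lies in the ideal they generate. Both $m$ and $e$ depend only on $n$. Then $\partial_1^{\,e(mk+1)}$ lies in the ideal generated by the $f_\xi^{k+1}$. Lemma~\ref{lem:adjoin} gives
\[
\deg_{\{1\}}F\le\deg_{\{1\}}P\le\deg_{\{1\}}\widetilde P\le e(mk+1).\qedhere
\]
\end{proof}

\begin{prop}[Linear growth]\label{prop:linear}
For each $d$ there is a constant $C_d$ with the following property. Let $a_i$ have weight $h_i\le d$ and charge $\alpha_i$. If $S\ne\varnothing$ and $\alpha_S:=\sum_{i\in S}\alpha_i$ lies in $\Lambda$, then
\[
\deg_SF\le C_dN.
\]
\end{prop}

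\begin{proof}
Assume $F\ne0$. Adjoin one copy of each $q_g$, with partners, and let $J$ be the set of positions of the copies. Again use the exponents $h_i$ on $J$ and $h_i+\wt w$ elsewhere. Then
\begin{equation}\label{eq:Pi-bounds}
\deg_{\{j\}}\widetilde\Pi\le C_dN\quad(j\in J),\qquad
\deg_S\widetilde\Pi\le\deg_S\Pi+C_dN.
\end{equation}

The tensor $v=\bigotimes_{i\in S}a_i$ is fixed by $A$, so it lies in a module for $G/A=H$. Identity \eqref{eq:Lagrange} gives $\widetilde P=\sum_{I\subseteq J}P_I$, where $P_I$ comes from a tensor that is invariant on $S\cup I$ and has neutral entries on $J$. By Lemma~\ref{lem:neutral} and \eqref{eq:Pi-bounds}, $\deg_{\{j\}}P_I\le C_dN$ for $j\in J$. For $P_I\ne0$, Lemma~\ref{lem:bounded} and \eqref{eq:subadd} now give
\begin{align*}
\deg_SP_I&\le\deg_{S\cup I}P_I+\sum_{j\in I}\deg_{\{j\}}P_I\\
&\le\deg_{S\cup I}\widetilde\Pi+C_dN\le\deg_S\Pi+C_dN.
\end{align*}
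The last inequality uses \eqref{eq:subadd} for $\widetilde\Pi$ and \eqref{eq:Pi-bounds}. By Lemma~\ref{lem:adjoin}, $\deg_SP$ obeys the same bound. Subtracting $\deg_S\Pi$ finishes the proof.
\end{proof}

\section{Extremal vectors and convexity of lowest weights}\label{sec:convex}

Let $\varepsilon(\nu)$ be the lowest weight of $V(\nu)$, with $\varepsilon(\nu)=\infty$ if $V(\nu)=0$. Call $(t,\mu)\in\R^r\times\Z^r$ an \emph{extremal pair} if $\mu$ minimizes $\varepsilon(\nu)+\langle t,\nu\rangle$. For example, $(0,0)$ is extremal.

Given an extremal pair, choose $w\ne0$ of charge $\mu$ and weight $\varepsilon(\mu)$. The \emph{level} of a nonzero vector of weight $m$ and charge $\nu$ is
\[
m-\varepsilon(\mu)+\langle t,\nu-\mu\rangle\ge0.
\]
If $a_i$ has weight $h_i$ and charge $\alpha_i$, the coefficient of $z^k$ in $Y(a_i,z)w$ has level $k+h_i+\langle t,\alpha_i\rangle$. Hence the exponents
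\[
e_i=h_i+\lfloor\langle t,\alpha_i\rangle\rfloor
\]
are admissible. Let $\Pi_t$ be the corresponding factor in \eqref{eq:Pi}. If $\psi$ is supported on a single weight and charge, of level $l$, then a nonzero $\Pi_tF$ is homogeneous and
\begin{equation}\label{eq:level}
l-N\le\deg(\Pi_tF)-\sum_{i<j}(h_i+h_j)\le l.
\end{equation}

The next lemma is a dual form of the spanning sets without repeated modes of Gaberdiel--Neitzke \cite{GN} and Buhl \cite{Buhl}.

\begin{lem}[Vandermonde divisibility]\label{lem:Vandermonde}
For each $0\ne\psi\in V'$ there are $N\ge0$ and $a_1,\ldots,a_N\in\mathcal B$ such that $F\prod_iz_i^{e_i}$ is a nonzero polynomial divisible by $\prod_{i<j}(z_i-z_j)$.
\end{lem}

\begin{proof}
By simplicity, some list of bihomogeneous vectors has $F\ne0$. Choose one with $\sum h_i$ minimal and, subject to this, with $N$ minimal.

Replacing $a_i,a_j$ by $(a_i)_ka_j$ lowers the total weight if $k\ge0$. If $k=-1$, it preserves the total weight and lowers $N$. Hence $F$ is regular along each diagonal $z_i=z_j$ and vanishes there.

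A correlation function containing $b_{-2}b'$ is a Laurent coefficient of one containing $b$ and $b'$, whose total weight is smaller by one. So no $a_i$ lies in $C_2(V)$. Thus $h_i\le\tp(V)$ and $\alpha_i\in\Phi$. Expanding in $\mathcal B$, we obtain a minimal list with entries in $\mathcal B$.
\end{proof}

\begin{prop}[Uniform convexity]\label{prop:convex}
For every extremal pair $(t,\mu)$ and every $\nu\in\Z^r$,
\[
c|\nu-\mu|^2-C\le\varepsilon(\nu)-\varepsilon(\mu)+\langle t,\nu-\mu\rangle\le C|\nu-\mu|^2.
\]
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: the upper bound.}
Write $\nu-\mu=\gamma_1+\cdots+\gamma_M$ with $\gamma_i\in\Psi$ and $M\le C|\nu-\mu|$. Consider
\[
\Xi=\Pi_t\,Y(u^{\gamma_1},x_1)\cdots Y(u^{\gamma_M},x_M)w\in V(\nu)[[x_1,\ldots,x_M]].
\]
By \eqref{eq:level}, its coefficients of total degree $k$ have level at most $k+M$.

Let $w'\in V'$ be supported on the weight and charge of $w$, with $w'(w)=1$. Apply Lemma~\ref{lem:adjoin} to $\psi=w'$ and the empty list, adjoining the $u^{\gamma_i}$ at $x_i$ and their partners $b_i$ at $y_i$. With the exponents above, the polynomial $\widetilde P$ is nonzero, and its degree is at most $CM^2$ by \eqref{eq:level}. It is obtained from $\Xi$ by applying $w'\circ\prod_iY(b_i,y_i)$ and multiplying by a factor polynomial in $x$. Hence $\Xi$ has a nonzero coefficient of degree at most $CM^2$.

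\noindent\textbf{Step 2: the lower bound.}
Apply Lemma~\ref{lem:Vandermonde} to a nonzero $\psi$ supported on the lowest-weight space of $V(\nu)$. By \eqref{eq:level}, the level of this space is at least $\binom N2$. The charges of the $a_i$ sum to $\nu-\mu$, so $N\ge c|\nu-\mu|$.
\end{proof}

For the pair $(0,0)$ we obtain
\begin{equation}\label{eq:quadratic}
c|\nu|^2-C\le\varepsilon(\nu)\le C|\nu|^2.
\end{equation}
Thus every $t$ belongs to an extremal pair $(t,\mu)$. Comparison with $\nu=0$ gives $\varepsilon(\mu)\le|t||\mu|$, and therefore
\begin{equation}\label{eq:eps-t}
\varepsilon(\mu)\le C(1+|t|^2).
\end{equation}

\begin{cor}\label{cor:nearby}
For each $\lambda\in\Z^r$ there is an extremal pair $(t_\lambda,\mu_\lambda)$ with $|\lambda-\mu_\lambda|\le C$. Such pairs satisfy
\begin{equation}\label{eq:monotone}
\langle t_\lambda-t_{\lambda'},\lambda'-\lambda\rangle\ge c|\lambda'-\lambda|^2-C.
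\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:quadratic}, the function $f(t)=\min_\nu\{\varepsilon(\nu)+\langle t,\nu-\lambda\rangle\}$ is locally a minimum of finitely many affine functions. Taking for $\nu$ the neighbors of $\lambda$ shows that $f(t)\to-\infty$ as $|t|\to\infty$. Let $t_\lambda$ maximize $f$. Then $\lambda$ lies in the convex hull of the minimizing $\nu$, since otherwise a separating direction would increase $f$. By Proposition~\ref{prop:convex}, this hull has diameter at most $C$. Take $\mu_\lambda$ to be any minimizer.

Now apply Proposition~\ref{prop:convex} to $(t_\lambda,\mu_\lambda)$, using the lower bound at $\lambda'$ and the upper bound at $\lambda$. This gives
\[
\varepsilon(\lambda')-\varepsilon(\lambda)+\langle t_\lambda,\lambda'-\lambda\rangle\ge c|\lambda'-\lambda|^2-C.
\]
Exchange $\lambda$ and $\lambda'$, and add the two inequalities.
\end{proof}

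\section{The upper bounds}\label{sec:upper}

Let $\Omega_\lambda$ be the space of restrictions to $V(\lambda)$ of elements of $\Omega$. These elements are $A$-invariant, so
\begin{equation}\label{eq:sectors}
\dim R(V^G)\le\sum_{\lambda\in\Lambda}\dim\Omega_\lambda.
\end{equation}
Fix $\lambda\in\Lambda$, put $(t,\mu)=(t_\lambda,\mu_\lambda)$, and choose $w$ as in Section~\ref{sec:convex}. A \emph{$\lambda$-list} is a list of elements of $\mathcal B$ with total charge $\lambda-\mu$. Its correlation function depends only on the restriction of $\phi$ to $V(\lambda)$.

\subsection{Reduction to boundedly many points}

\begin{lem}\label{lem:points}
There is an integer $N_0$, independent of $G$ and $\lambda$, such that every nonzero element of $\Omega_\lambda$ has $F\ne0$ on some $\lambda$-list of length at most $N_0$.
\end{lem}

\begin{proof}
Extend the element by zero on the other charges, and take the list given by Lemma~\ref{lem:Vandermonde}. It is a $\lambda$-list. The sequence $\alpha_1,\ldots,\alpha_N,\mu-\lambda$ has sum zero, and its terms lie in a fixed finite subset of $\Z^r$. By Dickson's lemma, minimal zero-sum sequences over this subset have bounded length.

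Split our sequence into minimal zero-sum subsequences and discard the one containing the last term. If $N$ exceeds a constant, a union of the remaining ones gives a set $S$ with $\alpha_S=0$ and $N/3\le|S|\le2N/3$. Vandermonde divisibility and Proposition~\ref{prop:linear} yield
\[
\tfrac29N^2\le|S|(N-|S|)\le\deg_SF+\sum_{i\in S}e_i\le CN+\sum_{i\in S}h_i\le CN.
\]
Hence $N$ is bounded.
\end{proof}

\subsection{Degrees along a flag}

For a $\lambda$-list of length $N\le N_0$ and $0\le k\le r$, define
\[
E_k=\Bigl\{v\in\C^N\Bigm|\sum_iv_i\alpha_i\in\Span_\C\{\beta_1,\ldots,\beta_k\}\Bigr\}.
\]
Then $E_r=\C^N$ and $\dim E_k/E_{k-1}\le1$.

\begin{prop}\label{prop:flag}
Let $\phi\in\Omega$, and suppose that $P=\Pi_tF$ is nonzero on this list. Then
\[
|\langle t,\beta_k\rangle|\le C\ell_k^2\quad(1\le k\le r),\qquad
\deg_vP\le C\ell_k^2\quad(v\in E_k,\ 0\le k\le r).
\]
\end{prop}

\begin{proof}
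\noindent\textbf{Step 1: enlargement.}
Since $\Psi=-\Psi$, its elements sum to zero. The linear relations among them are therefore spanned by finitely many relations with nonnegative integer coefficients. Fix such relations once and for all.

Given $k$, choose an integer $M$ with $3\le M\le C\ell_k$ which bounds these coefficients, and such that each of $\pm\beta_1,\ldots,\pm\beta_k$ is a sum of elements of $\Psi$ with multiplicities at most $M$. Adjoin $M$ copies of each $u^\gamma$, with partners, using the exponents of Section~\ref{sec:convex}. The new list has at most $CM$ entries, all of bounded weight, and $\widetilde P\ne0$. Proposition~\ref{prop:linear} and the definition of $\Pi_t$ give
\begin{equation}\label{eq:cluster}
0\le\deg_S\widetilde P\le C|S|M+\langle t,\alpha_S\rangle
\qquad\text{whenever }\alpha_S\in\Lambda.
\end{equation}

Let $I$ consist of the original positions and those of the copies of the $u^\gamma$. For $j\le k$, choose $S_j^\pm\subseteq I$ of total charge $\pm\beta_j$. Applying \eqref{eq:cluster} with both signs gives first $|\langle t,\beta_j\rangle|\le CM^2$, and then
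\begin{equation}\label{eq:big}
\deg_{S_j^+}\widetilde P\le CM^2.
\end{equation}

\noindent\textbf{Step 2: neutral directions.}
Define $\pi:\C^I\to\C^r$ by $\pi(v)=\sum_iv_i\alpha_i$. We claim that $\ker\pi$ is spanned by vectors $1_S$ with $\alpha_S=0$ and $|S|\le C$.

If $\alpha_i=\alpha_j$, choose a third position $l\in I$ of the opposite charge. Then $1_{\{i\}}-1_{\{j\}}=1_{\{i,l\}}-1_{\{j,l\}}$. Modulo these differences, $\ker\pi$ is the space of linear relations among the elements of $\Psi$. Each of our fixed relations is represented by a subset of $I$ of bounded size. This proves the claim.

Choose a basis of $\ker\pi$ among these vectors. It has at most $CM$ elements, and by \eqref{eq:cluster} the degree of $\widetilde P$ along each is at most $CM$.

\noindent\textbf{Step 3: summation.}
A vector $v\in E_k$, extended by zero, lies in the span of $\ker\pi$ and the vectors $1_{S_j^+}$ with $j\le k$. By \eqref{eq:subadd}, \eqref{eq:big} and Step~2, $\deg_v\widetilde P\le CM^2$. Lemma~\ref{lem:adjoin} transfers this bound to $P$.
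\end{proof}

\subsection{Counting charges and polynomials}

\begin{lem}\label{lem:charges}
At most $C$ charges $\lambda$ have $\Omega_\lambda\ne0$.
\end{lem}

\begin{proof}
Let $\lambda\ne\lambda'$ be two such charges. Write $\lambda'-\lambda=\sum_{i\le k}n_i\beta_i$ with $n_k\ne0$, and put $L=\max_i|n_i|\ell_i\ge1$. By Lemma~\ref{lem:points}, Proposition~\ref{prop:flag} applies to both $t_\lambda$ and $t_{\lambda'}$. Together with \eqref{eq:reduced} and \eqref{eq:monotone}, it gives
\[
cL^2-C\le C\sum_{i\le k}|n_i|\ell_i^2\le CL\ell_k.
\]
Hence $L\le C\ell_k$, and so $|n_k|\le C$. Thus, once the coefficients of $\beta_{k+1},\ldots,\beta_r$ in $\lambda$ are prescribed, that of $\beta_k$ takes boundedly many values. Apply this for $k=r,\ldots,1$.
\end{proof}

\begin{thm}\label{thm:upper}
We have $\dim R(V^G)\le C|G|^2$ and $\tp(V^G)\le C\ell_r^2$.
\end{thm}

\begin{proof}
For a $\lambda$-list of length $N\le N_0$, choose a basis of $\C^N$ adapted to $E_0\subseteq\cdots\subseteq E_r$. By Proposition~\ref{prop:flag}, $P$ has degree at most $C$ in each coordinate belonging to $E_0$. It has degree at most $C\ell_k^2$ in the coordinate, if any, added at step $k$. As $\phi$ varies, the polynomials $P$ therefore lie in a space of dimension at most
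\[
C\ell_1^2\cdots\ell_r^2\le C|A|^2,
\]
by \eqref{eq:Hermite}. There are boundedly many such lists, so Lemma~\ref{lem:points} gives $\dim\Omega_\lambda\le C|A|^2$. The first assertion follows from \eqref{eq:sectors} and Lemma~\ref{lem:charges}.

Now let $0\ne\phi\in\Omega$ be supported in weight $m$. Choose $\lambda$ and a $\lambda$-list of length at most $N_0$ with $P\ne0$. The total degree of $P$ is at most $C\ell_r^2$, so \eqref{eq:level} gives
\[
m\le\varepsilon(\mu)+|t|\,|\lambda-\mu|+C\ell_r^2.
\]
Since $t=\sum_k\langle t,\beta_k\rangle\beta_k^*$, Proposition~\ref{prop:flag} and \eqref{eq:reduced} give $|t|\le C\ell_r$. By \eqref{eq:eps-t}, $m\le C\ell_r^2$.
\end{proof}

\section{The lower bounds and completion of the proof}\label{sec:lower}

\subsection{Irreducible modules}

We use two results on twisted modules, neither of which requires rationality.

First, for an automorphism $g$ of finite order, a simple $C_2$-cofinite vertex operator algebra has at least one, and only finitely many, irreducible $g$-twisted modules \cite[Proposition~3.6 and Theorem~9.1]{DLM2}.

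Second, the stabilizer $G_M\le G$ of an irreducible $g$-twisted module $M$, with $g\in G$, acts projectively on $M$. Let $\mathcal A_M$ be the corresponding twisted group algebra. Let $M$ run over representatives of distinct $G$-orbits and $E$ over the simple $\mathcal A_M$-modules. Then the spaces $\operatorname{Hom}_{\mathcal A_M}(E,M)$ are nonzero, irreducible and pairwise inequivalent $V^G$-modules \cite[Theorem~2]{MT}.

\begin{prop}\label{prop:irr}
We have $|\Irr(V^G)|\ge c|G|^2$.
\end{prop}

\begin{proof}
Let $g\in A$ and let $M$ be an irreducible $g$-twisted module. The divisible group $T$ permutes the finitely many classes of such modules, so it fixes each of them. Thus $T$ acts projectively on $M$. The commutators of the lifts define a bicharacter $T\times T\to\C^\times$. It is trivial on $A\times T$, because $A$ is finite and $T$ is divisible.

Hence $A\le G_M$, and $A$ spans a commutative subalgebra of $\mathcal A_M$. A simple $\mathcal A_M$-module is generated by a common eigenvector of this subalgebra, so its dimension is at most $[G_M:A]\le n$. The semisimple algebra $\mathcal A_M$ therefore has at least $|A|/n^2$ simple modules. Finally, $A$ contains at least $|A|/n$ conjugacy classes of $G$, and different classes give different orbits of twisted modules. So $|\Irr(V^G)|\ge|A|^2/n^3$.
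\end{proof}

\subsection{Powers of the conformal vector}

\begin{lem}\label{lem:nonnil}
Let $0\ne y\in\Z^r$ and $V^y=\bigoplus_{\langle y,\alpha\rangle=0}V(\alpha)$. Then $[\omega]$ is not nilpotent in $R(V^y)$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $y$.

\noindent\textbf{Step 1: a sequence of extremal vectors.}
For a large integer $s$, choose an extremal pair $(sy,\mu_s)$. Take $\nu=-\lfloor\eta s\rfloor y$ with $\eta>0$ small and fixed. By \eqref{eq:quadratic},
\[
\varepsilon(\mu_s)+s\langle y,\mu_s\rangle\le\varepsilon(\nu)+s\langle y,\nu\rangle\le-cs^2.
\]
Hence $|\mu_s|\ge cs$. By \eqref{eq:quadratic} and \eqref{eq:eps-t}, $cs^2\le\varepsilon(\mu_s)\le Cs^2$. Pass to a subsequence along which $\varepsilon(\mu_s)/s^2\to\kappa>0$.

\noindent\textbf{Step 2: shifted Zhu relations.}
Choose $w$ and $w'$ for this pair as in the proof of Proposition~\ref{prop:convex}. For homogeneous $v$, put $\psi_s(v)=w'(v_{\wt v-1}w)$. This functional vanishes on all nonzero charges, and $\psi_s(\one)=1$.

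Let $u$ be homogeneous of charge $\alpha$, and put $p=\wt u+s\langle y,\alpha\rangle$. The Jacobi identity gives, for $q\in\Z$,
\[
\sum_{i\ge0}\binom pi(u_{i-2}v)_{p+q-i}
=\sum_{i\ge0}(i+1)\bigl(u_{p-2-i}v_{q+i}-v_{q-2-i}u_{p+i}\bigr).
\]
The mode $u_{p+i}$ lowers the level, so it kills $w$. The mode $u_{p-2-i}$ raises the level, so $w'$ kills its image. Choosing $q$ so that both sides preserve weight, we find
\begin{equation}\label{eq:shifted}
\sum_{i\ge0}\binom pi\psi_s(u_{i-2}v)=0.
\end{equation}
These are Zhu's relations for a shifted grading; compare \cite{DSK}. Moreover, $w$ lies in the top level of the $V^T$-module $V(\mu_s)$, so Zhu's product formula gives
\begin{equation}\label{eq:omega}
\psi_s(\omega_{-1}v+2\omega_0v+\omega_1v)=\varepsilon(\mu_s)\psi_s(v).
\end{equation}

\noindent\textbf{Step 3: passage to the limit.}
Put $\widehat\psi_s(v)=\theta_ss^{-\wt v}\psi_s(v)$. Choose $\theta_s>0$ so that the restriction of $\widehat\psi_s$ to $V_{\le\tp(V)}$ has norm one, for a fixed norm. Equation \eqref{eq:shifted} becomes
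\[
\widehat\psi_s(u_{-2}v)=-\sum_{i\ge1}s^{-i}\binom pi\widehat\psi_s(u_{i-2}v).
\]
For fixed $u$ and $v$ this is a finite sum with bounded coefficients, and its vectors have smaller weight than $u_{-2}v$. Since $V_m\subseteq C_2(V)$ for $m>\tp(V)$, induction shows that $\widehat\psi_s$ is bounded on each $V_m$. A subsequence thus converges pointwise to a nonzero functional $\psi$ supported on $V^T\subseteq V^y$.

If $u\in V^y$, then $p$ does not depend on $s$, so $\psi(u_{-2}v)=0$. Hence $\psi$ is a nonzero functional on $R(V^y)$. Equation \eqref{eq:omega} gives $\psi(\omega_{-1}v)=\kappa\psi(v)$. As $\kappa\ne0$, multiplication by $[\omega]$ is not nilpotent.
\end{proof}

\begin{prop}\label{prop:nil}
We have $\nil(V^G)\ge c\ell_r^2$.
\end{prop}

\begin{proof}
Put $k=\nil(V^G)\ge1$. We may assume $r\ge1$. Choose $0\ne y\in\Z^r$ orthogonal to $\beta_1,\ldots,\beta_{r-1}$. Write $(\omega_{-1})^k\one$ as a sum of vectors $u_{-2}v$, with $u,v\in V^G$ homogeneous of weight less than $2k$. By Lemma~\ref{lem:nonnil}, some $u$ or $v$ lies outside $V^y$. It has a component whose charge $\lambda\in\Lambda$ involves $\beta_r$. By \eqref{eq:reduced} and \eqref{eq:quadratic},
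\[
2k>\varepsilon(\lambda)\ge c\ell_r^2-C.
\]
Since $k\ge1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:Zhu}]
For a fixed $K$, Proposition~\ref{prop:irr}, \eqref{eq:chain} and Theorem~\ref{thm:upper} give
\[
c|G|^2\le|\Irr(V^G)|\le\dim\Zhu(V^G)\le\dim R(V^G)\le C|G|^2.
\]
The middle inequality in \eqref{eq:main-nil} holds because $[\omega]^k$ has weight $2k$. The outer ones follow from Proposition~\ref{prop:nil}, Theorem~\ref{thm:upper} and Lemma~\ref{lem:delta}. By Lemma~\ref{lem:Jordan} only finitely many $K$ are needed, so the constants can be chosen to depend on $V$ alone.
\end{proof}

\section{The icosahedral orbifold}\label{sec:ico}

\subsection{The exact \texorpdfstring{$C_2$}{C2}-algebra}

Let $U=V_{L_2}^{A_5}$, let $X$ be a nonzero primary vector of weight $36$, and put $x=[X]$. We take the following facts from \cite{Xu}.
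\begin{enumerate}
\item[(a)] In weights below $100$, $U$ coincides with its Virasoro submodule $U^0=L(1,0)\oplus L(1,36)$ generated by $\one$ and $X$ (Section~2.2 and Lemma~5.1).
\item[(b)] $R(U)=\C[a]+\C[a]x$, and $a^{38}=a^{20}x=0$ (Theorem~6.4 and Propositions~7.8 and~10.2).
\item[(c)] There is a linear map $\Sigma:U^0\to\C[\zeta]^2$ with $\Sigma(\one)=(1,0)$, $\Sigma(X)=(0,1)$, $\Sigma L(-2)=\zeta\Sigma$, and $\Sigma L(-k)=0$ for $k=1$ and $k\ge3$ (Lemma~7.3).
\item[(d)] There are nonzero scalars $p,q$ with $\Sigma(X_{-3}X)=(p\zeta^{37},q\zeta^{19})$ and $pa^{37}+qa^{19}x=0$ (Lemma~7.5, Proposition~7.7 and Section~10.1).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ico}]
By (b) and (d), the $57$ listed elements span $R(U)$. To prove independence, we compute $\Sigma(u_{-2}v)$ whenever $u_{-2}v$ has weight at most $74$. By (a), we may assume that each of $u,v$ is homogeneous and lies in one summand of $U^0$.

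\noindent\textbf{Step 1: one vector in the vacuum summand.}
We claim that $\Sigma(u_{-j}v)=0$ for $u\in L(1,0)$, $v\in U^0$ and $j\ge2$. This is clear for $u=\one$. For $u=\omega_{-k}u'$ with $k\ge1$, the iterate formula expresses $u_{-j}v$ through the vectors
\[
L(-k-i-1)u'_{-j+i}v,\qquad u'_{-k-j-i}\omega_iv\qquad(i\ge0).
\]
By (c), $\Sigma$ kills those of the first kind unless $k=1$ and $i=0$. It kills all the remaining ones by induction on $\wt u$. This proves the claim. Skew symmetry gives $u_{-2}v\equiv-v_{-2}u$ modulo the image of $L(-1)$, so $\Sigma(u_{-2}v)=0$ for $v\in L(1,0)$ as well.

\noindent\textbf{Step 2: both vectors in $L(1,36)$.}
Now $u_{-2}v$ has weight at least $73$. By (c), $\Sigma$ vanishes in odd weight. In weight $74$ the only cases are
\[
(L(-1)X)_{-2}X=2X_{-3}X,\qquad
X_{-2}L(-1)X=L(-1)X_{-2}X-2X_{-3}X.
\]

\noindent\textbf{Step 3: independence.}
It follows that $\Sigma$ maps $C_2(U)\cap U_{\le74}$ onto the line spanned by $(p\zeta^{37},q\zeta^{19})$. The representatives $L(-2)^i\one$ and $L(-2)^jX$ of the listed classes map to $(\zeta^i,0)$ for $i\le37$ and $(0,\zeta^j)$ for $j\le18$. Since $q\ne0$, these vectors are independent modulo that line.
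\end{proof}

\subsection{Concluding remark on the constants}

We have not determined the best constant in Theorem~\ref{thm:main}. The most natural guess, $\dim R(V^G)\le|G|^2\dim R(V)$, is false. Indeed, $\dim R(V_{E_8})=4124$ \cite{GG}, and $V_{D_8}$ is the fixed-point algebra of an involution of $V_{E_8}$. Its four irreducible modules have top levels of dimensions $1$, $16$, $128$ and $128$. By \eqref{eq:chain},
\[
\dim R(V_{D_8})\ge1+16^2+2\cdot128^2=33025>4\cdot4124.
\]

\end{document}
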